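\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Gs}{\mathbb G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bN}{\mathbf N}
\newcommand{\ee}{\mathfrak e}
\newcommand{\Ms}{\mathsf M}
\newcommand{\heat}{\mathsf p}
\newcommand{\zz}{\mathsf z}
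\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Interp}{\operatorname{Interp}_N}

\title[The fractional PAM for $2H_0+H_1>5/4$]{The renormalized fractional parabolic Anderson model and its polymer approximations for $2H_0+H_1>\frac54$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the renormalized Stratonovich solution of the parabolic Anderson model on the line, with flat initial condition, for every fractional noise whose Hurst indices $H_0,H_1\in(0,1)$ satisfy $2H_0+H_1>\frac54$. It is the common limit of mollified equations and of the partition fields of directed polymers based on symmetric aperiodic walks with bounded steps. Convergence holds at a polynomial rate, uniformly on compacts and in every $L^p$. The limit is strictly positive, and the logarithms converge too. For walks of period two, such as the simple walk, the same results hold when $2H_0+H_1>\frac32$. Neither of the constants $\frac54$ and $\frac32$ can be lowered.

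\smallskip

This extends a theorem of Deya, which gives convergence without a rate for the simple walk when $H_0>\frac12$, $H_1\ge\frac12$ and $\frac32<2H_0+H_1<2$. The proof shows that multiplying the random propagators of consecutive time intervals, and dividing by the mean mass, is a contraction for a family of Wiener chaos norms.
\end{abstract}
\maketitle

\part{Introduction and main results}

\section{Introduction}

\subsection{Polymers in fractional environments}

The partition function of a directed polymer solves a discrete heat equation with a random potential. When the disorder is independent and suitably weak, Alberts, Khanin and Quastel \cite{AKQ} showed that it converges to the solution of the stochastic heat equation with multiplicative white noise. Algebraic correlations in time and space lead instead to a fractional noise $\dot W$, with Hurst index $H_0$ in time and $H_1$ in space. An index above $\frac12$ describes persistent correlations. An index below $\frac12$ describes negative correlations, and a noise that is rougher than white noise in that variable.

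Temporal correlations destroy the martingale structure of the model. They also make the variance of the energy depend on the path, so that the annealed polymer interacts with itself. This interaction becomes more singular as
\[
 a=2H_0+H_1-1
\]
decreases. We ask how small $a$ can be if the partition function, with a deterministic normalization, is to have a limit with finite moments.

\subsection{The model and the main result}

The continuum equation is formally
\begin{equation}\label{eq:pam}
 \partial_tU=\tfrac12\partial_x^2U+(\dot W-\infty)U,\qquad U_0\equiv1 .
\end{equation}
Its lattice version is a random walk in a discrete fractional Gaussian environment, at inverse temperature of order $N^{-a/2}$. Deya \cite[Theorem~2.1]{Deya} constructed $U$, and proved that it is the limit of the partition field of the simple walk, under the conditions
\begin{equation}\label{eq:old}
 H_0>\tfrac12,\qquad \tfrac12\le H_1<1,\qquad 2H_0+H_1<2 .
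\end{equation}
They force $\frac12<a<1$. The questions left open there include rates of convergence, other walks and mollifiers, the range $H_1<\frac12$, the line $a=1$ and the strict positivity of $U$.

Theorem~\ref{thm:main} below treats these questions under the single condition $a>\frac14$. For aperiodic walks it gives, with some $\kappa>0$,
\[
 \|\Interp\mathsf Z^N-U\|_{L^p(\Omega;C(\cK))}
 +\|\Interp\log\mathsf Z^N-\log U\|_{L^p(\Omega;C(\cK))}\le CN^{-\kappa},
\]
where $\mathsf Z^N$ is the normalized partition field. The mollified equations converge in the same sense. Thus $\log U$ is a Cole-Hopf solution of the KPZ equation driven by $\dot W$, and it is the limit of the free energy.

\subsection{The counterterm and the two thresholds}

The argument of \cite{Deya} is built on a centered self-intersection functional of Brownian motion. The dyadic series defining this functional is summed using $a>\frac12$. We do not construct such a functional, and we do not expand the counterterm in the coupling constant. We take as counterterm the logarithm of the annealed partition function at time one, as Parekh \cite{Parekh} does for disorder with finite-range dependence. For $a>\frac12$ this agrees, up to a convergent quantity, with the mean half-variance of the energy (Proposition~\ref{prop:counter}).

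The value $a=\frac12$ is a true obstruction for the simple walk, because of its period. That walk visits a checkerboard sublattice, on which the cancellations of a negatively correlated environment are lost. Aperiodic walks and mollified equations pass this value. Their obstruction, at $a=\frac14$, comes from the second Wiener chaos. Proposition~\ref{prop:sharp} exhibits both failures.

\subsection{Related work}

Hu, Nualart and Song \cite{HNS} obtained a Feynman-Kac formula without counterterm for noises with $a>1$. Chen, Deya, Ouyang and Tindel \cite{CDOT1,CDOT2} solved \eqref{eq:pam} by regularity structures for $\frac23<a\le1$ and studied its moments. Polymer limits with fractional correlations in one of the two variables are due to Rang \cite{Rang} and to Rang, Song and Wang \cite{RSW}. For space-time white noise, convergence of the mollified equation on the line is proved in \cite{HL,GuTsai}.

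The threshold $a=\frac14$ is known in related problems. For $H_0=\frac12$ and $\frac14<H_1<\frac12$, the It\^o equation is solved in \cite{BJQ,HHLNT}, and Hoshino \cite{Hoshino} renormalized the corresponding KPZ equation on the torus. Gerencs\'er and Toninelli \cite{GT} study the variance blowup for rougher noise. For the Skorohod equation, which has no self-interaction, sufficient conditions were given by Chen \cite{Chen1,Chen2}. When $H_0\ge\frac12>H_1$, Liu, Hu and Wang \cite{LHW} showed that all its chaoses are finite exactly when $a>\frac14$. They conjectured that the chaos series then converges, and proved this outside a corner contained in $\{H_1\le\frac1{20}\}$. Our estimates also prove that conjecture (Proposition~\ref{prop:skorohod}).

\subsection{Strategy of the proof}

Let $Z_I$ be the propagator over a time interval $I$ of length $\tau$, divided by its mean mass. Write $Z_I=P_I+X_I+R_I$, where $P_I$ is the free kernel and $X_I$ is the term of first order in the noise, of size $\tau^{a/2}$. We show by induction on the scale that $R_I$ has size $\tau^a$.

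When $L$ consecutive propagators are multiplied, the remainders are summed over $L$ time intervals and averaged over $\sqrt L$ spatial cells. Square-root cancellation in both variables gives a factor $L^{1/2}L^{-1/4}=L^{1/4}$, which is less than $L^a$. Three facts let us come close enough to this factor despite the long correlations. The mean of $R_I$ is even and has zero mass. Chaoses of order at least two decorrelate faster in time than the noise does. Finally, the spatial integral of the Malliavin derivative of $Z_I$ is known exactly, since a path occupies one point at each time. The same estimates contract differences. We may therefore replace the propagators at an intermediate scale by explicit kernels, which can be compared from one approximation to another.

Iterating a scaling map on random transition kernels goes back to Bricmont and Kupiainen \cite{BK}. The replacement by explicit kernels is in the spirit of the stochastic and multiplicative sewing lemmas \cite{Le,GHN}. Controlling the mean by the normalization and the fluctuation by the Malliavin derivative is the principle of \cite{LOTT}. We use the chaos norms of Potthoff and Timpel \cite{PT}, and our product estimate is an analogue for these norms of the Gaussian H\"older inequality of \cite{CDP}. Writing the solution as the image of an amplified field under the Ornstein-Uhlenbeck semigroup is used in \cite{Deya} for moments, and in \cite{BCCK} for positivity.

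\subsection{Organization of the paper}

The results are stated in Section~\ref{sec:results}. Section~\ref{sec:kernels} introduces the kernels and their norms. The linear part of the change of scale is estimated in Section~\ref{sec:linear}, and the full map in Section~\ref{sec:contraction}. Section~\ref{sec:compare} compares two approximations, and Section~\ref{sec:conclusion} completes the proofs. Two appendices contain the Gaussian and Fourier estimates.

\section{Setting and main results}\label{sec:results}

\subsection{The two approximations and the main theorem}

Fix $H_0,H_1\in(0,1)$. For $i=0,1$, let $\Hh_i$ be the Hilbert space of real tempered distributions $f$ on $\R$ whose Fourier transform is a function satisfying
\[
 \|f\|_{\Hh_i}^2=\mathfrak a_i\int_\R|\widehat f(\xi)|^2|\xi|^{1-2H_i}\dd\xi<\infty .
\]
Here $\widehat f(\xi)=\int e^{-i\xi x}f(x)\dd x$, and $\mathfrak a_i$ is chosen so that $\one_{[0,1]}$ has norm one. The fractional noise is the isonormal process $W$ over $\Hh=\Hh_0\otimes\Hh_1$. Its spectral measure is
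\[
 \mathfrak m(\dd\lambda,\dd\xi)=\mathfrak a_0\mathfrak a_1|\lambda|^{1-2H_0}|\xi|^{1-2H_1}\dd\lambda\dd\xi .
\]
We write $\E$ for expectation over $W$, and $E$ for expectation over paths, which are independent of $W$. For a function $\rho$ on $\R^2$, put $\rho_\ell(t,x)=\ell^{-3/2}\rho(t/\ell,x/\sqrt\ell)$.

A \emph{mollifier} is a function $\rho\in C_c^\infty((-1,1)\times\R)$ with integral one that is even in the space variable. For $0<\varepsilon\le1$, set $\dot W^\varepsilon(t,x)=W(\rho_{\varepsilon^2}(\cdot-t,\cdot-x))$ and
\[
 \zz^\varepsilon_t(x)=E\Bigl[\exp\int_0^t\dot W^\varepsilon(t-s,x+B_s)\dd s\Bigr],
\]
where $B$ is a standard Brownian motion.

A \emph{walk} is a symmetric irreducible random walk $\mathsf S$ on $\Z$, started at zero, with bounded steps of variance $\sigma^2$. Its period is one or two. Put $\delta_N=(\sigma\sqrt N)^{-1}$ and
\[
 \omega^N(n,j)=N^{H_0}\delta_N^{-H_1}\,
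 W\bigl(\one_{(\frac{n-1}N,\frac nN]\times[(j-\frac12)\delta_N,(j+\frac12)\delta_N)}\bigr).
\]
This Gaussian array has covariance $\gamma_{H_0}(n-m)\gamma_{H_1}(j-k)$, where $\gamma_H$ is the covariance of the unit increments of fractional Brownian motion. Its law is thus that of the environment in \cite{Deya}, for every $N$. With $\beta_N=\sigma^{1-H_1}N^{-a/2}$, define for $t\in N^{-1}\Z_{\ge0}$ and $x\in\delta_N\Z$
\[
 \zz^N_t(x)=E\Bigl[\exp\Bigl(\beta_N\sum_{n=1}^{Nt}\omega^N(Nt-n+1,\,x/\delta_N+\mathsf S_n)\Bigr)\Bigr].
\]
Bilinear interpolation from this grid is denoted by $\Interp$.

The counterterms and the renormalized fields are
\begin{equation}\label{eq:counterterms}
 c^\varepsilon=\log\E[\zz^\varepsilon_1(0)],\quad U^\varepsilon_t=e^{-c^\varepsilon t}\zz^\varepsilon_t,
 \qquad
 c^N=\log\E[\zz^N_1(0)],\quad \mathsf Z^N_t=e^{-c^Nt}\zz^N_t .
\end{equation}
So $U^\varepsilon$ is the Feynman-Kac solution of $\partial_tU^\varepsilon=\frac12\partial_x^2U^\varepsilon+(\dot W^\varepsilon-c^\varepsilon)U^\varepsilon$ with $U_0^\varepsilon\equiv1$.

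\begin{theorem}[Construction and approximation with a rate]\label{thm:main}
Let $H_0,H_1\in(0,1)$ satisfy $2H_0+H_1>\frac54$. There is a continuous, strictly positive, $W$-measurable field $U$ on $[0,\infty)\times\R$, with $U_0\equiv1$, that has the following properties. Let $\Theta$ be any of the functions $u$, $1/u$ and $\log u$.
\begin{enumerate}
\item For every mollifier there is $\kappa>0$ such that, for all $1\le p<\infty$ and all compact $\cK\subset[0,\infty)\times\R$, the field $\Theta(U)$ belongs to $L^p(\Omega;C(\cK))$ and
\[
 \|\Theta(U^\varepsilon)-\Theta(U)\|_{L^p(\Omega;C(\cK))}\le C_{p,\cK}\,\varepsilon^\kappa .
\]
\item For every aperiodic walk there is $\kappa>0$ such that, for all such $p$ and $\cK$,
\[
 \|\Interp\Theta(\mathsf Z^N)-\Theta(U)\|_{L^p(\Omega;C(\cK))}\le C_{p,\cK}\,N^{-\kappa}.
\]
\item If $2H_0+H_1>\frac32$, assertion \textup{(2)} also holds for walks of period two.
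\end{enumerate}
\end{theorem}

In particular, $U$ depends on neither the mollifier nor the walk. For any realization of the environment, $\Interp\mathsf Z^N$ converges in law to $U$ in $C_{\rm loc}([0,\infty)\times\R)$, together with all moments of its supremum on compacts.

\subsection{Three complements}

Let $\bar c^{\,\varepsilon}$ be one half of the variance, under $E\otimes\E$, of the exponent in $\zz_1^\varepsilon(0)$. Define $\bar c^{\,N}$ in the same way.

\begin{proposition}[The second-order counterterm]\label{prop:counter}
If $2H_0+H_1>\frac32$, then $c^\varepsilon-\bar c^{\,\varepsilon}$ and $c^N-\bar c^{\,N}$ converge at a polynomial rate to a finite constant $c_\star$, which is the same for all mollifiers and walks.
\end{proposition}

\begin{proposition}[Optimality of the constants]\label{prop:sharp}
Let $H_0=\frac12$. Suppose that $2H_0+H_1\le\frac54$, or that the walk has period two and $2H_0+H_1<\frac32$. Then
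\[
 \E[\zz_1^N(0)^2]\big/\E[\zz_1^N(0)]^2\longrightarrow\infty .
\]
Hence no deterministic multiple of $\zz_1^N(0)$ is bounded in $L^2$ and converges in law to a nonzero variable.
\end{proposition}

The $n$th chaos of the Skorohod solution at $(t,0)$, for flat initial condition, is the multiple integral $I_n(f_{n,t})/n!$, where
\[
 \widehat f_{n,t}(\lambda_1,\xi_1,\dots,\lambda_n,\xi_n)=E\Bigl[\prod_{j=1}^n\int_0^te^{-i\lambda_j(t-s)-i\xi_jB_s}\dd s\Bigr].
\]

\begin{proposition}[The Skorohod series]\label{prop:skorohod}
If $2H_0+H_1>\frac54$, then $\sum_n r^n\|f_{n,t}\|^2_{\Hh^{\otimes n}}/n!<\infty$ for all $r,t>0$.
\end{proposition}

\subsection{Comments and open questions}

\begin{remark}[Comparison with the field of \cite{Deya}]
Assume \eqref{eq:old} and take the simple walk. The lattice counterterm in \cite{Deya} has the form $c_{\rm disc}N^{1-a}$, and \cite[Proposition~6.3]{Deya} states that $\bar c^{\,N}-c_{\rm disc}N^{1-a}$ has a finite limit $R_1$. Theorem~\ref{thm:main}(3) and Proposition~\ref{prop:counter} therefore recover the polymer limit of \cite{Deya}, and identify it with $e^{(c_\star+R_1)t}U_t$. The cells used there differ from ours by half a spatial step. This does not affect the limit, because $U$ is continuous and commutes with spatial translations of the noise. In particular, the field of \cite{Deya} is strictly positive.
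\end{remark}

\begin{remark}[Scope]
Proposition~\ref{prop:sharp} shows that $\frac54$ and $\frac32$ cannot be replaced by smaller constants. It concerns $H_0=\frac12$ only, and we do not prove failure at every pair of indices below these lines. We have not tried to optimize $\kappa$. Compact support of the mollifier in time is used in the proof, so the Gaussian mollifier of \cite{Deya} is not treated outside \eqref{eq:old}. Non-Gaussian environments are not considered.
\end{remark}

\part{Proofs}

Except in the proof of Proposition~\ref{prop:sharp}, we assume $a>\frac14$, and $a>\frac12$ whenever the walk has period two. The second assumption enters only through Lemmas~\ref{lem:free}(iii) and~\ref{lem:first}. Since $H_1>0$, we can fix $b\neq\frac12$ with
\[
 (2H_0-1)_+<b<\min(a,1),
\]
and we take $b>\frac12$ if $a>\frac12$. Put
\begin{equation}\label{eq:exponents}
 \gamma=b/a<1,\qquad \vartheta=\max\bigl(\tfrac14,\,b-\tfrac14\bigr)<a .
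\end{equation}
Constants $C,c>0$ depend only on $H_0,H_1,b$ and on the walks and mollifiers involved. Other dependence is shown by subscripts. The centered Gaussian density of variance $t$, and convolution with it, are denoted by $\heat_t$.

\section{Random kernels and their norms}\label{sec:kernels}

\subsection{A common description of the approximations}

A \emph{scheme of mesh $\ell$} is one of the following.
\begin{itemize}
\item[(M)] $\T=\Gs=\R$, $S=B$, and $\rho$ is a mollifier.
\item[(L)] $\T=\ell\Z$ and $\Gs=\delta\Z$ with $\delta=\sqrt\ell/\sigma$, $S_{n\ell}=\delta\mathsf S_n$, and $\rho=\sigma\one_{(0,1]\times[-\frac1{2\sigma},\frac1{2\sigma})}$. Here $\int\dd y$ means $\delta\sum_{y\in\Gs}$, and $\int_0^t\dd s$ means $\ell\sum_{s\in\T\cap(0,t]}$.
\end{itemize}
The models of Section~\ref{sec:results} have $\ell=\varepsilon^2$ and $\ell=1/N$. All time intervals have their endpoints in $\T$. For $I=(u-t,u]$ and $x\in\R$, let
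\[
 h_{I,x}=\int_0^t\rho_\ell(\cdot-u+s,\cdot-x-S_s)\dd s\in\Hh .
\]
Dividing time by $\tau$ and space by $\sqrt\tau$ turns a scheme of mesh $\ell$ into one of mesh $\ell/\tau$, and divides $\|h_{I,x}\|_\Hh$ by $\tau^{a/2}$. We refer to this as \emph{scaling}. The space variable of elements of $\Hh$ is always called $z$. Since $\|\rho_\ell\|_\Hh=C\ell^{a/2-1}$, Minkowski's inequality gives
\begin{equation}\label{eq:micro}
 \|e^{\theta z}h_{I,0}\|_\Hh\le C|I|\,\ell^{a/2-1}\exp\Bigl(|\theta|\max_{s\le|I|}|S_s|\Bigr),\qquad|\theta|\le\ell^{-1/2}.
\end{equation}

A \emph{kernel} is a measurable family of random variables $K(x,y)$, with $x\in\R$ and $y\in x+\Gs$. Kernels are composed as integral operators, and $\av K=\E\int K(0,y)\dd y$ is the mean mass. Let $P_t$ be the density of $S_t$, and $P_I(x,y)=P_{|I|}(y-x)$. Define
\begin{align*}
 \zz_I(x,y)\dd y&=E[e^{W(h_{I,x})};\,x+S_{|I|}\in\mathrm dy],\\
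 X_I(x,y)\dd y&=E[W(h_{I,x});\,x+S_{|I|}\in\mathrm dy].
\end{align*}
The partition functions of Section~\ref{sec:results} are $\zz_{(0,t]}\one$. With $\cE(f)=e^{W(f)-\|f\|^2/2}$, the normalized propagator $Z_I=\zz_I/\av{\zz_I}$ satisfies
\begin{equation}\label{eq:Zpath}
 Z_I(x,y)\dd y=E[\mathsf w_I\,\cE(h_{I,x});\,x+S_{|I|}\in\mathrm dy],\qquad
 \mathsf w_I=\frac{e^{\|h_{I,0}\|^2/2}}{E[e^{\|h_{I,0}\|^2/2}]} .
\end{equation}
Consecutive intervals are listed from the latest to the earliest. If $I$ is the union of consecutive intervals $I_1,\dots,I_L$, the Markov property gives
\begin{equation}\label{eq:cocycle}
 Z_I=\frac{Z_{I_1}\cdots Z_{I_L}}{\av{Z_{I_1}\cdots Z_{I_L}}},\qquad X_I=\cL(X_{I_1},\dots,X_{I_L}),
\end{equation}
where, for a family $K=(K_1,\dots,K_L)$,
\[
 \cL K=\sum_{i=1}^LP_{s_i}K_iP_{t_i},\qquad s_i=\sum_{j<i}|I_j|,\quad t_i=\sum_{j>i}|I_j| .
\]

Let $\tau\ge\ell$. In case (M), a \emph{$\tau$-block} is an interval with length in $[\tau/2,2\tau]$. In case (L), it is an interval of $\lfloor\tau/\ell\rfloor$ or $\lceil\tau/\ell\rceil$ steps, and its length lies in the same range. In both cases an $L\tau$-block is a union of $L$ consecutive $\tau$-blocks. From now on $L\ge16$ is an integer.

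\subsection{Chaos norms and products}

Let $\pi_n$ be the projection on the $n$th Wiener chaos, $\pi_{\ge2}=1-\pi_0-\pi_1$, and let $D$ be the Malliavin derivative. For a real or Hilbert-valued variable $F$ and $r\ge1$, put
\[
 \|F\|_{(r)}^2=\sum_{n\ge0}r^n\,\E\|\pi_nF\|^2 .
\]
We have $\|\pi_n\cE(f)\|_{(r)}^2=(r\|f\|^2)^n/n!$. For real $F$ and $p\ge2$,
\begin{equation}\label{eq:hyper}
 \|F\|_{L^p}\le\|F\|_{(p-1)},\qquad \|F-\E F\|_{(r)}\le\sqrt r\,\|DF\|_{(r)} .
\end{equation}
The first inequality is Nelson's theorem \cite[Chapter~V]{Janson}. The second follows from $\E\|D\pi_nF\|^2=n\E|\pi_nF|^2$. The next two lemmas are proved in Appendix~\ref{app:gauss}.

\begin{lemma}[Products]\label{lem:product}
Let $\Pi_1,\dots,\Pi_m$ be orthogonal projections of $\Hh$. Put $\alpha_{ij}=\|\Pi_i\Pi_j\|$, and let $q\ge1$ satisfy $\sum_j\alpha_{ij}\le q$ for all $i$. If each $F_i$ is measurable with respect to $W\circ\Pi_i$, then
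\[
 \|F_1\cdots F_m\|_{(r)}\le\prod_{i=1}^m\|F_i\|_{(2qr)} .
\]
One factor may be Hilbert-valued. The same bound holds for Wick products.
\end{lemma}

Let $\Hh_I$ be the closed subspace of elements of $\Hh$ supported within distance $\ell$ of $I\times\R$.

\begin{lemma}[Angles between time slabs]\label{lem:angles}
For consecutive $\tau$-blocks $I_1,\dots,I_L$, the projections on the spaces $\Hh_{I_i}$ satisfy $\alpha_{ij}\le C(1+|i-j|)^{b-1}$. Consequently,
\begin{equation}\label{eq:angles}
 \sum_j\alpha_{ij}\le q_L:=CL^b,\qquad\sum_j\alpha_{ij}^2\le CL^{(2b-1)_+}.
\end{equation}
\end{lemma}

\subsection{Admissible kernels}

A kernel is \emph{adapted to $I$} if its entries are measurable with respect to the restriction of $W$ to $\Hh_I$, and if translating or reflecting $(x,y)$ has the same effect on it as translating or reflecting the noise in space. Its mean is then an even function of $y-x$. For an $\Hh$-valued kernel we require in addition that its values lie in $\Hh_I$, and we let the symmetries act on $z$ as well. The derivative of an adapted kernel is adapted. For a real kernel $K$ and an $\Hh$-valued kernel $A$, define
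\begin{gather*}
 |K|_r=\int\|K(0,y)\|_{(r)}\dd y,\qquad
 |K|_{r,\tau}=\int e^{|y|/\sqrt\tau}\|K(0,y)\|_{(r)}\dd y,\\
 \{A\}_{r,\tau}=\sqrt r\sup_{|\theta|\le\tau^{-1/2}}\int e^{|y|/\sqrt\tau}\|e^{\theta z}A(0,y)\|_{(r)}\dd y,\qquad
 \|K\|_{r,\tau}=|K|_{r,\tau}+\{DK\}_{r,\tau}.
\end{gather*}
If $K_1,\dots,K_L$ are adapted to consecutive $\tau$-blocks, and $r'=2q_Lr$, then
\begin{equation}\label{eq:algebra}
 |K_1\cdots K_L|_r\le\prod_i|K_i|_{r'},\qquad
 \|K_1\cdots K_L\|_{r,L\tau}\le\prod_i\|K_i\|_{r',\tau}.
\end{equation}
To see this, apply Lemma~\ref{lem:product} and the Leibniz rule to $\prod_iK_i(x_{i-1},x_i)$, with $x_0=0$. When $D$ acts on the $i$th factor, write $e^{\theta z}=e^{\theta x_{i-1}}e^{\theta(z-x_{i-1})}$. Then integrate, using $(|x_{i-1}|+|x_L|)/\sqrt{L}\le\sum_j|x_j-x_{j-1}|$.

We next define the spatial integral of an element of $\Hh$. The weight $\mathfrak w(\xi)=|\xi|^{1-2H_1}$ belongs to the class $A_2$, so the maximal operator is bounded on $L^2(\mathfrak w)$ \cite{Muck}. Hence multiplication by a Schwartz function is bounded on $\Hh_1$, with norm controlled by a Schwartz seminorm. The same holds on $\mathfrak K\otimes\Hh_1$, for any Hilbert space $\mathfrak K$. Moreover $L^2(\mathfrak w)\subset L^1_{\rm loc}$, so that
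\begin{equation}\label{eq:sobolev}
 \sup_{|\xi|\le1}\|\partial_\xi^k\widehat f(\xi)\|_{\mathfrak K}\le C\bigl(\|z^kf\|+\|z^{k+1}f\|\bigr),\qquad f\in\mathfrak K\otimes\Hh_1,
\end{equation}
where the Fourier transform is taken in $z$. If $e^{\pm\theta z}f\in\mathfrak K\otimes\Hh_1$ for some $\theta>0$, the right side is finite. We then put $\Ms f=\widehat f(0)=\int f\dd z\in\mathfrak K$.

The function $\chi_I=\Ms h_{I,x}\in\Hh_0$ depends neither on $x$ nor on the path. It is $\one_I$ in case (L). In case (M) it is the convolution of $\one_I$ with the time marginal of $\rho_\ell$. It is additive in $I$, and $\|\chi_I-\one_I\|_{\Hh_0}\le C\ell^{H_0}$.

\begin{definition}[Admissible kernel]
A kernel $K$ adapted to a $\tau$-block $I$ is \emph{admissible} if $\|K\|_{r,\tau}<\infty$ for all $r$, and
\begin{equation}\label{eq:sumrule}
 \Ms DK(x,y)=K(x,y)\chi_I .
\end{equation}
For a walk of period two, we also impose the \emph{parity condition}: $K(x,y)=0$ unless $(y-x)/\delta\equiv|I|/\ell$ modulo $2$.
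\end{definition}

The kernel $Z_I$ is admissible, by \eqref{eq:micro}, \eqref{eq:Zpath} and $D\cE(f)=\cE(f)f$. A product of admissible kernels on consecutive blocks is admissible, by \eqref{eq:algebra} and the additivity of $\chi_I$.

The size of the noise at scale $\tau$ is measured by
\[
 \ee(r,\tau)=\sqrt r\,\tau^{a/2}.
\]
The following bounds are proved in Appendix~\ref{app:fourier}.

\begin{lemma}[The free kernel and the first-order term]\label{lem:free}
Let $I$ be a $\tau$-block.
\begin{enumerate}
\item[(i)] $P_t(y)\le Ct^{-1/2}e^{-6|y|/\sqrt t}$ for all positive $t\in\T$. In particular $\|P_I\|_{r,\tau}\le C$.
\item[(ii)] Let $K$ be a deterministic kernel adapted to $I$, with $\av K=0$, satisfying the parity condition. For $t\in\T\cap[L\tau/4,2L\tau]$, one has $|P_tK|_{r,L\tau}\le CL^{-1}|K|_{r,\tau}$.
\item[(iii)] $\|X_I\|_{r,\tau}\le C\ee(r,\tau)$.
\end{enumerate}
\end{lemma}

\section{The linear part of the change of scale}\label{sec:linear}

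In this section $I_1,\dots,I_L$ are consecutive $\tau$-blocks. We bound the operator $\cL$, averaging first in space and then in time. Translation by $u$ in the variable $z$ is denoted by $\mathsf T_u$.

\begin{lemma}[Spatial averaging]\label{lem:space}
Let $\ell\le1$, and let $(f_u)_{u\in\Gs}$ be a measurable family in $\mathfrak K\otimes\Hh_1$ with $\Ms f_u=0$ and $\|e^zf_u\|+\|e^{-z}f_u\|\le\mu$. For $|\theta|\le\frac12$ and $\varphi\in L^1(\Gs)\cap L^2(\Gs)$,
\[
 \Bigl\|\int\varphi(u)\,\mathsf T_u(e^{\theta z}f_u)\dd u\Bigr\|\le C\mu\bigl(\|\varphi\|_{L^2}+|\theta|\,\|\varphi\|_{L^1}\bigr).
\]
\end{lemma}

\begin{proof}
Take $\mu=1$. For $k\le3$ and $|\theta|\le\frac12$, the functions $z^ke^{\theta z}/\cosh z$ and $z^k(e^{\theta z}-1)/(\theta\cosh z)$ form a bounded subset of the Schwartz space. By \eqref{eq:sobolev}, the vector
\[
 m_u=\Ms(e^{\theta z}f_u)=\Ms\bigl((e^{\theta z}-1)f_u\bigr)
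\]
has norm at most $C|\theta|$. Write $e^{\theta z}f_u=m_u\otimes\heat_1+f_u^0$. The first term contributes at most $C|\theta|\|\varphi\|_{L^1}$. The second satisfies $\Ms f_u^0=0$ and $\|z^kf^0_u\|\le C$ for $k\le3$.

Fix $u,v$ and put $\Gamma(\xi)=\langle\widehat{f_u^0}(\xi),\widehat{f^0_v}(\xi)\rangle_{\mathfrak K}$. Then
\[
 \langle\mathsf T_uf^0_u,\mathsf T_vf_v^0\rangle=\mathfrak a_1\int_\R e^{-i(u-v)\xi}\,\Gamma(\xi)\mathfrak w(\xi)\dd\xi .
\]
Both factors in $\Gamma$ vanish at zero. So \eqref{eq:sobolev} gives $|\Gamma^{(k)}(\xi)|\le C|\xi|^{2-k}$ on $[-1,1]$ for $k\le2$. Hence $\Gamma\mathfrak w$ and its derivative tend to zero at the origin, and $|(\Gamma\mathfrak w)''|\le C\mathfrak w$ on $[-1,1]$. For $|\xi|\ge1$ we have $|\mathfrak w'|+|\mathfrak w''|\le C\mathfrak w$, and we use the Cauchy-Schwarz inequality. Thus $\Gamma\mathfrak w$ is bounded in $W^{2,1}(\R)$, and the inner product is at most $C(1+|u-v|)^{-2}$ in absolute value. Young's inequality concludes the proof.
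\end{proof}

\begin{lemma}[Space-time averaging]\label{lem:spacetime}
Let $A_i$ be $\Hh$-valued kernels adapted to $I_i$, with $\Ms A_i=0$. Then
\[
 \{\cL A\}_{r,L\tau}\le CL^{\frac14+\frac b2}\max_i\{A_i\}_{r,\tau}.
\]
If also $\E A_i=0$ for all $i$, the exponent $\frac14+\frac b2$ can be replaced by $\vartheta$.
\end{lemma}

\begin{proof}
By scaling and homogeneity, take $\tau=1$ and $\max_i\{A_i\}_{r,1}=\sqrt r$. Minkowski's inequality and Lemma~\ref{lem:free}(i) give, with no condition on $\Ms A_i$,
\begin{equation}\label{eq:trivial}
 \{P_{s_i}A_iP_{t_i}\}_{r,L\tau}\le C\{A_i\}_{r,\tau}.
\end{equation}
This is enough for $i=1$ and $i=L$. We treat the other indices, for a fixed $|\theta|\le L^{-1/2}$.

\smallskip\noindent\textit{Step 1: one block.}
Put $F_i(y)=e^{\theta z}(P_{s_i}A_iP_{t_i})(0,y)$. Then
\[
 F_i(y)=\iint\varphi_v(u)\,e^{\theta(z-u)}A_i(u,u+v)\dd u\dd v,\qquad
 \varphi_v(u)=e^{\theta u}P_{s_i}(u)P_{t_i}(y-v-u).
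\]
Since $s_i,t_i\le2L$, Lemma~\ref{lem:free}(i) yields
\[
 \varphi_v(u)\le C(s_it_i)^{-1/2}e^{-|u|/\sqrt{s_i}-|y-v-u|/\sqrt{t_i}}\,e^{|v|-2|y|/\sqrt L}.
\]
Let $m_i=\min(s_i,t_i)$. As $\max(s_i,t_i)\ge cL$ and $|\theta|\le Cm_i^{-1/4}$,
\[
 \|\varphi_v\|_{L^2}+|\theta|\|\varphi_v\|_{L^1}\le CL^{-1/2}m_i^{-1/4}e^{|v|-2|y|/\sqrt L}.
\]
Apply Lemma~\ref{lem:space} to $f_u=\mathsf T_{-u}A_i(u,u+v)$, where $\mathfrak K$ is the space of $\Hh_0$-valued variables with the norm $\|\cdot\|_{(r)}$. By translation covariance we may take $\mu=\sum_\pm\|e^{\pm z}A_i(0,v)\|_{(r)}$. Integration in $v$ gives
\[
 \|F_i(y)\|_{(r)}\le CL^{-1/2}m_i^{-1/4}e^{-2|y|/\sqrt L}.
\]

\smallskip\noindent\textit{Step 2: the sum over blocks.}
The $n$th chaos kernel of $F_i(y)$ lies in $\Hh_{I_i}^{\otimes(n+1)}$. The inner product of $\pi_nF_i(y)$ and $\pi_nF_j(y)$ is therefore at most $\alpha_{ij}^{n+1}$ times the product of their norms. Let $q=\max_i\sum_j\alpha_{ij}$ in general. In the centered case, where $n\ge1$, let $q=\max_i\sum_j\alpha_{ij}^2$. Schur's test and $\sum_{1<i<L}m_i^{-1/2}\le C\sqrt L$ give
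\[
 \Bigl\|\sum_{1<i<L}F_i(y)\Bigr\|_{(r)}^2\le q\sum_{1<i<L}\|F_i(y)\|^2_{(r)}\le CqL^{-1/2}e^{-4|y|/\sqrt L}.
\]
Taking the square root and integrating against $e^{|y|/\sqrt L}$ gives $C\sqrt q\,L^{1/4}$. Both assertions now follow from \eqref{eq:angles}.
\end{proof}

The first chaos of a remainder may grow faster under $\cL$ than its higher chaoses, but it will also be smaller. We therefore measure remainders by
\[
 \cN_{r,\tau}(R)=|\E R|_{r,\tau}+\ee(r,\tau)^{-\gamma}\{D\pi_1R\}_{r,\tau}+\{D\pi_{\ge2}R\}_{r,\tau}.
\]
By \eqref{eq:hyper}, $\|R\|_{r,\tau}\le2\cN_{r,\tau}(R)$ when $\ee(r,\tau)\le1$. For a $\tau$-block $I$, put $g_{I,x}=\chi_I\otimes\heat_\tau(\cdot-x)\in\Hh_I$. By scaling,
\begin{equation}\label{eq:g}
 \Ms g_{I,x}=\chi_I,\qquad\|e^{\theta z}g_{I,0}\|_\Hh\le C\tau^{a/2}\quad(|\theta|\le\tau^{-1/2}).
\end{equation}

\begin{proposition}[The linear estimate]\label{prop:linear}
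Let $R_i$ and $Y_i$ be adapted to $I_i$. Suppose that $R_i$ satisfies the parity condition, $\av{R_i}=0$ and $\Ms DR_i=Y_i\chi_{I_i}$. With $\ee=\ee(r,\tau)$,
\[
 \cN_{r,L\tau}(\cL R)\le CL^\vartheta\max_i\cN_{r,\tau}(R_i)
 +C_L\max_i\bigl(\ee|Y_i|_{r,\tau}+\ee^{1-\gamma}|\E Y_i|_{r,\tau}\bigr).
\]
\end{proposition}

\begin{proof}
The operator $\cL$ commutes with $D$ and with each $\pi_n$. Convolution kernels commute, so $\E\cL R=\sum_iP_{s_i+t_i}\E R_i$. By Lemma~\ref{lem:free}(ii), its norm is at most $C\max_i|\E R_i|_{r,\tau}$.

Let $A_i(x,y)=DR_i(x,y)-Y_i(x,y)g_{I_i,x}$. Then $\Ms A_i=0$, and
\[
 D\pi_1R_i=\E A_i+(\E Y_i)g_{I_i},\qquad
 D\pi_{\ge2}R_i=(A_i-\E A_i)+(Y_i-\E Y_i)g_{I_i}.
\]
By \eqref{eq:g}, $\{Yg_{I_i}\}_{r,\tau}\le C\ee|Y|_{r,\tau}$ for any kernel $Y$. Use \eqref{eq:trivial} for the terms containing $g_{I_i}$, and Lemma~\ref{lem:spacetime} for $\E A_i$ and $A_i-\E A_i$. For the first chaos, the factor $L^{b/2}$ is cancelled by $\ee(r,L\tau)^{-\gamma}=L^{-b/2}\ee^{-\gamma}$, and $L^{1/4}\le L^\vartheta$ remains.
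\end{proof}

\section{Contraction and uniform bounds}\label{sec:contraction}

\subsection{One change of scale}

Given constants $C_*\ge1\ge\ee_0>0$, put
\[
 \bN_\tau(R)=\sup\bigl\{\ee(r,\tau)^{-2}\cN_{r,\tau}(R):\ r\ge1,\ \ee(r,\tau)\le\ee_0\bigr\}
\]
for $\ell\le\tau\le\tau_*:=\ee_0^{2/a}$. An admissible kernel $K$ on a $\tau$-block $I$ is \emph{good} if $\av K=1$ and $\bN_\tau(K-P_I-X_I)\le C_*$.

\begin{proposition}[Contraction]\label{prop:step}
Choose $L$ large enough, then $C_*$ large enough, and then $\ee_0$ small enough, independently of $\ell$. Let $\ell\le\tau\le\tau_*/L$, and let $K_1,\dots,K_L$ be good kernels on consecutive $\tau$-blocks whose union $I$ is an $L\tau$-block. Then $\av{K_1\cdots K_L}\ge\frac12$, and
\[
 K=K_1\cdots K_L/\av{K_1\cdots K_L}
\]
is good on $I$. If $\widetilde K$ is obtained in the same way from good kernels $\widetilde K_i$ on the same blocks, then
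\begin{equation}\label{eq:contraction}
 \bN_{L\tau}(K-\widetilde K)\le\tfrac12\max_i\bN_\tau(K_i-\widetilde K_i).
\end{equation}
\end{proposition}

\begin{proof}
Since $\vartheta<a$ and $b<a$, all large $L$ satisfy
\begin{equation}\label{eq:L}
 CL^{\vartheta-a}\le\tfrac14,\qquad 2q_L\le\tfrac12L^a,
\end{equation}
where $C$ is the first constant in Proposition~\ref{prop:linear}. Fix $r\ge1$ with $\ee:=\ee(r,L\tau)\le\ee_0$, and put $r'=2q_Lr$. Then $\ee(r,\tau)^2=L^{-a}\ee^2$ and $\ee(r',\tau)\le\ee$. The hypothesis is thus available at both $r$ and $r'$. The constants $C_L$ below do not depend on $C_*$ or $\ee_0$.

\smallskip\noindent\textit{Step 1: expansion of the product.}
Write $K_i=P_{I_i}+Y_i$ and $Y_i=X_{I_i}+R_i$. If $2C_*\ee_0\le1$, then
\[
 \|R_i\|_{r',\tau}\le2C_*\ee^2\le\ee,\qquad \|Y_i\|_{r',\tau}\le C\ee .
\]
By \eqref{eq:cocycle}, the product $\Pi=K_1\cdots K_L$ equals $P_I+X_I+\cL R+Q$, where $Q$ collects the terms with at least two factors $Y_i$. By \eqref{eq:algebra},
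\[
 \|\Pi-P_I\|_{r,L\tau}\le C_L\ee,\qquad\|Q\|_{r,L\tau}\le C_L\ee^2 .
\]
Since $\av{R_i}=0$, we have $\av\Pi=1+\av Q$, which is at least $\frac12$ for small $\ee_0$. The new remainder is
\[
 K-P_I-X_I=\cL R+V,\qquad V=Q+(\av\Pi^{-1}-1)\Pi,
\]
and $\|V\|_{r,L\tau}\le C_L\ee^2$.

Expand $Q$ further using $Y_i=X_{I_i}+R_i$. A term whose only random factors are two kernels $X_{I_i},X_{I_j}$ is even in $W$, and so has no first chaos. Every other term has norm at most $C_LC_*\ee^3$. Also $\pi_1\Pi=\pi_1(\Pi-P_I)$. Hence $\{D\pi_1V\}_{r,L\tau}\le C_LC_*\ee^3$, and
\[
 \cN_{r,L\tau}(V)\le C_L(\ee^2+C_*\ee^{3-\gamma}).
\]

\smallskip\noindent\textit{Step 2: the product is good.}
We have $\Ms DX_{I_i}=P_{I_i}\chi_{I_i}$, so \eqref{eq:sumrule} gives $\Ms DR_i=Y_i\chi_{I_i}$. Moreover $\E Y_i=\E R_i$. Proposition~\ref{prop:linear}, \eqref{eq:L} and Step~1 yield
\[
 \ee^{-2}\cN_{r,L\tau}(\cL R+V)\le\tfrac14C_*+C_L+C_LC_*\ee_0^{1-\gamma}.
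\]
This is at most $C_*$ when $C_*\ge2C_L$ and $C_L\ee_0^{1-\gamma}\le\frac14$.

\smallskip\noindent\textit{Step 3: differences.}
Let $\mu=\max_i\bN_\tau(K_i-\widetilde K_i)$, so that $\|K_i-\widetilde K_i\|_{r',\tau}\le2\mu\ee^2$. Telescoping each product gives $\|\Pi-\widetilde\Pi\|_{r,L\tau}\le C_L\mu\ee^2$ and $\|Q-\widetilde Q\|_{r,L\tau}\le C_L\mu\ee^3$. Therefore $\cN_{r,L\tau}(V-\widetilde V)\le C_L\mu\ee^{3-\gamma}$. By \eqref{eq:sumrule}, Proposition~\ref{prop:linear} applies with $K_i-\widetilde K_i$ in the role of both $R_i$ and $Y_i$. We obtain
\[
 \ee^{-2}\cN_{r,L\tau}(K-\widetilde K)\le\bigl(\tfrac14+C_L\ee_0^{1-\gamma}\bigr)\mu,
\]
which gives \eqref{eq:contraction} for small $\ee_0$.
\end{proof}

\subsection{Two families of good kernels}

The kernel $P_I+X_I$ does not satisfy \eqref{eq:sumrule}. We correct it as follows. For $p\in\R$ and $f,g\in\Hh$, let
\[
 \Psi(p,f,g)=\cE(g)\bigl(p+W(k)-\langle g,k\rangle\bigr),\qquad k=f-pg .
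\]
This is the Wick product of $\cE(g)$ and $p+W(k)$. It is linear in $(p,f)$, its mean is $p$, and its first chaos is $W(f)$. Its $n$th chaos is $I_n(pg^{\otimes n}+nk\otimes g^{\otimes(n-1)})/n!$. Summing over $n$ shows that, when $\sqrt r\|g\|$ and $\sqrt r\|g'\|$ are at most $C$,
\begin{equation}\label{eq:Psi}
\begin{split}
 \|\Psi(p,f,g)\|_{(r)}&\le C\bigl(|p|+\sqrt r\|f\|\bigr),\\
 \|\Psi(p,f,g)-\Psi(p,f,g')\|_{(r)}&\le C\bigl(|p|+\sqrt r\|f\|\bigr)\sqrt r\|g-g'\| .
\end{split}
\end{equation}
For a $\tau$-block $I$, define
\[
 G_I(x,y)=\Psi\bigl(P_I(x,y),DX_I(x,y),g_{I,x}\bigr).
\]

\begin{lemma}[Initial kernels]\label{lem:initial}
If $C_*$ is large enough in terms of $L$, then $G_I$ is good for $\ell\le\tau\le\tau_*$, and $Z_I$ is good for $\ell\le\tau\le\min(L\ell,\tau_*)$.
\end{lemma}

\begin{proof}
Let $\ee=\ee(r,\tau)\le1$, and omit the index $I$. With $k=DX-Pg$ we have $DG=Gg+\cE(g)k$ and $\Ms k=0$. So $G$ is admissible. Its remainder $G-P-X$ has no chaos of order zero or one, and
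\[
 D(G-P-X)=(G-P)g+(\cE(g)-1)k .
\]
By \eqref{eq:g}, \eqref{eq:Psi} and Lemma~\ref{lem:free}, each of $|G-P|_{r,\tau}$, $\|\cE(g)-1\|_{(r)}$ and $\{k\}_{r,\tau}$ is at most $C\ee$. Hence $\cN_{r,\tau}(G-P-X)\le C\ee^2$.

Now let $\tau\le L\ell$ and $R=Z-P-X$. By \eqref{eq:Zpath}, the kernels $\E R$, $D\pi_1R$ and $D\pi_{\ge2}R$ are the path averages of
\[
 \mathsf w-1,\qquad(\mathsf w-1)h,\qquad\mathsf w(\cE(h)-1)h,
\]
respectively. By \eqref{eq:micro}, every path satisfies $|\mathsf w-1|\le C_L\ee^2$ and $\|\cE(h)-1\|_{(r)}\le C_L\ee$. It also satisfies $\sqrt r\|e^{\theta z}h\|\le C_L\ee\,e^{\max|S|/\sqrt\tau}$ for $|\theta|\le\tau^{-1/2}$. Doob's inequality and Lemma~\ref{lem:free}(i) give $E[e^{2\max|S|/\sqrt\tau}]\le C$. Therefore $\cN_{r,\tau}(R)\le C_L\ee^2$.
\end{proof}

We now fix $L$, $C_*$ and $\ee_0$ as in Proposition~\ref{prop:step} and Lemma~\ref{lem:initial}, and let all constants depend on them. By \eqref{eq:cocycle} and induction,
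\begin{equation}\label{eq:Zgood}
 Z_I\text{ is good on every $\tau$-block $I$, for }\ell\le\tau\le\tau_* .
\end{equation}

\subsection{Intervals of macroscopic length}

Fix $r\ge1$, $T\ge1$ and an interval $I$ with $|I|\le T$. Put
\[
 \tau_i=|I|L^{-i},\qquad r_i=(2q_L)^ir .
\]
As long as $\tau_i\ge\ell$, repeated subdivision splits $I$ into $L^i$ consecutive $\tau_i$-blocks, which form \emph{generation $i$}. By \eqref{eq:L},
\begin{equation}\label{eq:generation}
 \ee(r_i,\tau_i)^2\le2^{-i}r|I|^a .
\end{equation}
Let $j=j(r,T)$ be the least integer with $2^{-j}rT^a\le\ee_0^2$. Then $\ee(r_i,\tau_i)\le\ee_0$ and $\tau_i\le\tau_*$ for all $i\ge j$.

\begin{proposition}[Uniform bounds]\label{prop:uniform}
For $|I|\le T$, $r\ge1$ and $p\ge1$, uniformly in $\ell\le1$,
\[
 |Z_I-P_I|_r\le C_{r,T}|I|^{a/2},\qquad \bigl\|(Z_I\one(0))^{-1}\bigr\|_{L^p}\le C_{p,T}.
\]
For any consecutive intervals $I_1,\dots,I_m$,
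\begin{equation}\label{eq:jensen}
 \av{Z_{I_1}\cdots Z_{I_m}}\ge\exp\Bigl(-\sum_{i<k}|Z_{I_i}|_1|Z_{I_k}|_1\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1: the lower bound.}
Along one path, let $h_i$ and $\mathsf w_i$ be the quantities in \eqref{eq:Zpath} attached to $I_i$. The $\mathsf w_i$ are independent and have mean one. The left side of \eqref{eq:jensen} is
\[
 E\Bigl[\mathsf w_1\cdots\mathsf w_m\exp\sum_{i<k}\langle h_i,h_k\rangle\Bigr]
 \ge\exp\sum_{i<k}E\bigl[\mathsf w_1\cdots\mathsf w_m\langle h_i,h_k\rangle\bigr]
\]
by Jensen's inequality. The term $(i,k)$ is the mean mass of a product with factors $\pi_1Z_{I_i}$ and $\pi_1Z_{I_k}$ in positions $i$ and $k$, and the probability kernels $\E Z_{I_n}$ elsewhere. The Cauchy-Schwarz inequality bounds its absolute value by $|Z_{I_i}|_1|Z_{I_k}|_1$.

\smallskip\noindent\textit{Step 2: the upper bound.}
If $\tau_j<\ell$, then \eqref{eq:micro} gives $\|h_{I,0}\|\le C_{r,T}|I|^{a/2}$ for every path, and \eqref{eq:Zpath} proves the claim. Otherwise, \eqref{eq:Zgood} and \eqref{eq:generation} give $|Z_J-P_J|_{r_j}\le C_{r,T}|I|^{a/2}$ for the blocks $J$ of generation $j$. Let $\Pi$ be the product of these $L^j$ kernels. Telescoping and $j$ applications of \eqref{eq:algebra} give $|\Pi-P_I|_r\le C_{r,T}|I|^{a/2}$. The same bound follows for $|\av\Pi-1|$. By \eqref{eq:jensen}, $\av\Pi\ge c_{r,T}$. Since $Z_I=\Pi/\av\Pi$, the claim follows.

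\smallskip\noindent\textit{Step 3: negative moments.}
Put $F=Z_I\one(0)$ and $V=E[\mathsf w_I\cE(\sqrt r\,h_{I,0})]$, with $r=2+2p$. Then $V>0$, $\E V=1$ and $\E V^2=\|F\|_{(r)}^2$. Moreover $F=\mathsf O_sV$, where $\mathsf O$ is the Ornstein-Uhlenbeck semigroup and $e^{-2s}=1/r$. Borell's inequality \cite{Borell} states that $\|\mathsf O_sV\|_{L^{p_1}}\ge\|V\|_{L^{p_2}}$ for positive $V$, whenever $p_1<p_2<1$ and $e^{-2s}\le(1-p_2)/(1-p_1)$. Take $p_1=-p$ and $p_2=\frac12$. H\"older's inequality gives $1=(\E V)^3\le(\E\sqrt V)^2\,\E V^2$. Hence $\|1/F\|_{L^p}\le\|F\|_{(r)}^2$, which is bounded by Step~2.
\end{proof}

\section{Comparison of two schemes}\label{sec:compare}

Consider any scheme of mesh $\ell\le1$, and a scheme of type (M) of mesh $\ell'\le\ell$. Objects of the second scheme carry a prime. Intervals and blocks are those of the first scheme, and they are also blocks of the second. We choose $L,C_*,\ee_0$ suitable for both. Put $\eta=\ell^{1/9}$ and
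\[
 \Delta_r(K,K')=|K\heat_\eta-K'\heat_\eta|_r+\iint\heat_\eta(x)\|K'(x,y)-K'(0,y)\|_{(r)}\dd y\dd x .
\]
Both $K\heat_\eta$ and $K'\heat_\eta$ have Lebesgue densities, so the first term is well defined. It bounds $\|K\one(0)-K'\one(0)\|_{(r)}$, and hence $|\av K-\av{K'}|$. The second term bounds $|K'-\heat_\eta K'|_r$. The following lemma is proved in Appendix~\ref{app:fourier}.

\begin{lemma}[Comparison at orders zero and one]\label{lem:first}
For a $\tau$-block $I$ with $\eta\le\tau\le1$,
\[
 \Delta_1(P_I,P_I')+\tau^{-a/2}\Delta_1(X_I,X_I')\le C(\eta/\tau)^c .
\]
\end{lemma}

\begin{lemma}[Comparison of products]\label{lem:telescope}
Let $K_i,K'_i$ be adapted to consecutive $\tau$-blocks $I_1,\dots,I_L$. Put $r'=2q_Lr$, and assume $|K_i|_{r'},|K_i'|_{r'}\le M$. Then
\[
 \Delta_r(K_1\cdots K_L,K'_1\cdots K'_L)\le C_M\max_i\Delta_{r'}(K_i,K_i').
\]
If both products have mean mass at least $1/M$, the bound also holds after each is divided by its mean mass. The same statements hold for two factors on arbitrary intervals, with $r'=4r$.
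\end{lemma}

\begin{proof}
For the first term of $\Delta_r$, the kernel to be estimated is
\[
 \sum_iK_1\cdots K_{i-1}(K_i-K'_i)K'_{i+1}\cdots K'_L\heat_\eta .
\]
For $i<L$, substitute $K'_{i+1}=\heat_\eta K'_{i+1}+(K'_{i+1}-\heat_\eta K'_{i+1})$. Each resulting product has a factor $(K_i-K_i')\heat_\eta$ or a factor $K'_{i+1}-\heat_\eta K'_{i+1}$. Apply Lemma~\ref{lem:product} as in \eqref{eq:algebra}, integrating each factor against its own reference measure. In the second term of $\Delta_r$, the increment acts only on $K_1'$, and the same argument applies. The normalized version follows because $\Delta_r$ bounds the difference of the mean masses. For two factors, Lemma~\ref{lem:product} always applies with $q=2$.
\end{proof}

\begin{proposition}[Comparison of propagators]\label{prop:compare}
There is $\kappa>0$, independent of $r$ and $T$, such that
\[
 \Delta_r(Z_I,Z'_I)\le C_{r,T}\,\ell^\kappa\qquad\text{whenever }\sqrt\eta\le|I|\le T .
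\]
\end{proposition}

\begin{proof}
We use the generations of $I$ and the integer $j=j(r,T)$. Let $k=\lfloor\kappa_1\log(1/\ell)\rfloor$, where $\kappa_1>0$ is small and independent of $r,T$. We first require $L^k\le\eta^{-1/4}$, so that $\tau_k\ge\eta^{3/4}$. If $k<j$, then $\ell\ge c_{r,T}$ and Proposition~\ref{prop:uniform} suffices. Assume $k\ge j$.

On each block $J$ of generation $k$, put $\widetilde Z_J=G_J$. On generations $k-1,\dots,j$, define $\widetilde Z_J$ successively as the normalized product over the $L$ sub-blocks of $J$. Define $\widetilde Z_J'$ in the same way. All these kernels are good, by Lemma~\ref{lem:initial} and Proposition~\ref{prop:step}. At generation $k$ we have $\bN_{\tau_k}(Z_J-\widetilde Z_J)\le2C_*$, by \eqref{eq:Zgood}. Iterating \eqref{eq:contraction} gives, at generation $j$,
\begin{equation}\label{eq:forget}
 |Z_J-\widetilde Z_J|_{r_j}+|Z'_J-\widetilde Z'_J|_{r_j}\le C2^{j-k}.
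\end{equation}

We next compare the explicit kernels. For $J$ of generation $k$,
\[
 \|g_{J,0}-g'_{J,0}\|\le C\tau_k^{a/2}(\ell/\tau_k)^{H_0},\qquad
 \|g'_{J,x}-g'_{J,0}\|\le C\tau_k^{a/2}|x|/\sqrt{\tau_k}.
\]
Since $\Psi$ is linear in its first two arguments, $G_J\heat_\eta=\Psi(P_J\heat_\eta,DX_J\heat_\eta,g_J)$. Also $\ee(r_k,\tau_k)\le1$. So \eqref{eq:Psi} and Lemma~\ref{lem:first} give
\[
 \Delta_{r_k}(G_J,G_J')\le C(\eta/\tau_k)^c\le C\eta^{c/4}.
\]
At every generation $i\ge j$, good kernels satisfy $|K|_{r_i}\le C$. The normalizing masses are at least $\frac12$. Lemma~\ref{lem:telescope} thus applies between these generations with a constant $C_1\ge1$ independent of $r$ and $T$. Together with \eqref{eq:forget}, this gives at generation $j$
\[
 \Delta_{r_j}(Z_J,Z_J')\le C\bigl(2^{j-k}+C_1^k\eta^{c/4}\bigr).
\]
Choose $\kappa_1$ so small that $C_1^k\le\eta^{-c/8}$. The right side is then at most $C_{r,T}\ell^\kappa$. Finally, apply Lemma~\ref{lem:telescope} to the remaining $j$ generations. Its hypotheses hold with $M=C_{r,T}$, by Proposition~\ref{prop:uniform}.
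\end{proof}

\section{Conclusion: proofs of the main results}\label{sec:conclusion}

For a function $F$ of time, write $\partial F(s,t)=F(s+t)-F(s)-F(t)$. We use a local form of Hyers' stability theorem \cite{Hyers}.

\begin{lemma}[Almost additive functions]\label{lem:hyers}
Let $T\ge1$ and $1\in\T$. If $F$ is bounded on $\T\cap[0,T]$ and $|\partial F(s,t)|\le\mu$ for $s+t\le T$, then $|F(t)-tF(1)|\le(T+3)\mu$ on $\T\cap[0,T]$.
\end{lemma}

\begin{proof}
We may assume $F(1)=0$. Let $M$ be the supremum of $|F|$ on $\T\cap[0,1]$. For $t\le\frac12$ we have $|F(t)|\le\frac12(M+\mu)$. For $\frac12<t\le1$ we have $|F(t)|\le|F(1-t)|+\mu$. Thus $M\le3\mu$. Conclude with $|F(t+1)-F(t)|\le\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For a scheme with $\ell=\varepsilon^2$ or $\ell=1/N$, put $\mathsf f(t)=\log\av{\zz_{(0,t]}}$ and $F(t)=\mathsf f(t)-t\mathsf f(1)$. The renormalized field \eqref{eq:counterterms} is
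\[
 u_t=e^{F(t)}Z_{(0,t]}\one .
\]
Fix $T\ge1$. Constants $C$ may now depend on $p$ and $T$, but exponents do not.

\smallskip\noindent\textit{Step 1: moments.}
For $I=(t,t+s]$ and $J=(0,t]$,
\[
 e^{\partial\mathsf f(s,t)}=\av{Z_IZ_J}=1+\av{(Z_I-P_I)(Z_J-P_J)}.
\]
Proposition~\ref{prop:uniform}, including \eqref{eq:jensen}, gives
\begin{equation}\label{eq:defect}
 |\partial\mathsf f(s,t)|\le C\min(s,t)^{a/2},\qquad s+t\le T .
\end{equation}
By Lemma~\ref{lem:hyers}, $|F|\le C$ on $\T\cap[0,T]$. Hence $u_t(x)$ and $1/u_t(x)$ are bounded in every $L^p$, uniformly in $\ell$, $x$ and $t\le T$.

\smallskip\noindent\textit{Step 2: pointwise comparison.}
Take two schemes as in Section~\ref{sec:compare}. After decreasing $\kappa$, we have
\begin{equation}\label{eq:defect2}
 |\partial\mathsf f(s,t)-\partial\mathsf f'(s,t)|\le C\ell^\kappa,\qquad s+t\le T .
\end{equation}
For $\min(s,t)<\sqrt\eta$ this follows from \eqref{eq:defect}. Otherwise it follows from Proposition~\ref{prop:compare}, Lemma~\ref{lem:telescope} with two factors, and \eqref{eq:jensen}. Lemma~\ref{lem:hyers} then gives $|F-F'|\le C\ell^\kappa$. Compare $Z_{(0,t]}\one$ and $Z'_{(0,t]}\one$ by Proposition~\ref{prop:compare} if $t\ge\sqrt\eta$. For smaller $t$, compare both with $1$ by Proposition~\ref{prop:uniform}. By \eqref{eq:hyper} and translation covariance,
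\begin{equation}\label{eq:pointwise}
 \|u_t(x)-u'_t(x)\|_{L^p}\le C\ell^\kappa,\qquad t\in\T\cap[0,T],\ x\in\R .
\end{equation}

\smallskip\noindent\textit{Step 3: increments in case \textup{(M)}.}
By \eqref{eq:defect}, $|F(s)|\le\frac12|F(2s)|+Cs^{a/2}$ for $s\le\frac12$. Since $a<2$ and $F$ is bounded, iteration gives $|F(s)|\le Cs^{a/2}$. Now $u_{t+s}=e^{F(s)}Z_{(t,t+s]}u_t$. Proposition~\ref{prop:uniform} and H\"older's inequality imply
\begin{equation}\label{eq:almostheat}
 \|u_{t+s}(x)-\heat_su_t(x)\|_{L^p}\le Cs^{a/2}.
\end{equation}
Let $s=|x-y|\le1$. If $t\ge s$, compare $u_t$ with $\heat_su_{t-s}$, and use $\|\heat_s(x-\cdot)-\heat_s(y-\cdot)\|_{L^1}\le C\sqrt s$. If $t<s$, compare $u_t$ with $1$. In both cases
\[
 \|u_t(x)-u_t(y)\|_{L^p}\le C|x-y|^{\min(a,1)/2}.
\]
Inserted in \eqref{eq:almostheat}, this gives $\|u_{t+s}(x)-u_t(x)\|_{L^p}\le Cs^{\min(a,1)/4}$.

\smallskip\noindent\textit{Step 4: uniform convergence.}
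We have $|\Theta(u)-\Theta(v)|\le|u-v|(1+u^{-2}+v^{-2})$. By Step~1, the estimates of Steps~2 and~3 therefore hold for $\Theta(u)$. Kolmogorov's criterion gives $c>0$ such that, in case (M), the $c$-H\"older norm of $\Theta(u)$ on any compact rectangle is bounded in every $L^p$, uniformly in the mesh.

Cover $\cK$ by cells of the grid $\T\times\Gs$ in case (L), and of $\ell\Z\times\sqrt\ell\Z$ in case (M). There are at most $C_\cK\ell^{-3/2}$ vertices. For $p\ge3/\kappa$, \eqref{eq:pointwise} and a union bound show that the maximum of $|\Theta(u)-\Theta(u')|$ over these vertices has $L^p$ norm at most $C_{p,\cK}\ell^{\kappa/2}$. With the H\"older bounds, we obtain
\[
 \|\Theta(u)-\Theta(u')\|_{L^p(\Omega;C(\cK))}\le C_{p,\cK}\bigl(\ell^{\kappa/2}+\ell^{c/2}\bigr),
\]
where $\Theta(u)$ is interpolated in case (L). The bound extends to smaller $p$.

Taking the same mollifier in both schemes shows that $\Theta(U^\varepsilon)$ is Cauchy. Let $U$ be the limit of $U^\varepsilon$. Since $1/U^\varepsilon$ also converges uniformly on compacts, almost surely $U$ is positive everywhere, and the three limits are the fields $\Theta(U)$. Now let $\ell'\downarrow0$ with an arbitrary first scheme. This proves (1), (2) and (3).\qed

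\subsection{Proof of Proposition~\ref{prop:counter}}

Put $\mathsf v(t)=\frac12E\|h_{(0,t],0}\|^2$ and $\psi=\mathsf f-\mathsf v$. The quantity to be studied is $\psi(1)$. Define $\nu$ by $1+\nu=(3+\gamma)a/2=(3a+b)/2$. Then $\nu>0$, since $a,b>\frac12$.

Return to Step~1 of the proof of Proposition~\ref{prop:step}, with $K_i=Z_{I_i}$ and $r=1$. The terms of $\av Q$ whose only random factors are two kernels $X$ add up to $\mathsf v(|I|)-\sum_i\mathsf v(|I_i|)$. Those whose only random factors are three kernels $X$ vanish. In a term whose only random factors are $X_{I_i}$ and $R_k$, only $\pi_1R_k$ contributes, so the term is $O(\ee^{3+\gamma})$. All other terms are $O(\ee^4)$, and so is $\log(1+\av Q)-\av Q$. Hence
\[
 \Bigl|\psi(|I|)-\sum_i\psi(|I_i|)\Bigr|\le C\tau^{1+\nu}.
\]
On a $\tau$-block with $\tau\le\min(L\ell,\tau_*)$, \eqref{eq:micro} gives $|\psi|\le C\tau^{2a}\le C\tau^{1+\nu}$. Summing over generations, we find $|\psi(t)|\le Ct^{1+\nu}$ for $t\in\T\cap[\ell,\tau_*]$.

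Next, $\partial\mathsf v(s,t)=\av{X_{(t,t+s]}X_{(0,t]}}$. Lemma~\ref{lem:free}(iii) and \eqref{eq:micro} give $|X_I|_1\le C|I|^{a/2}$ for every $I$. The proof of \eqref{eq:defect2}, with Lemma~\ref{lem:first} in place of Proposition~\ref{prop:compare}, gives $|\partial\mathsf v-\partial\mathsf v'|\le C\ell^\kappa$ for $s+t\le1$, with some $\kappa\in(0,1)$. Lemma~\ref{lem:hyers}, applied to $\psi-\psi'$, now yields
\[
 |\psi(1)-\psi'(1)|\le C(t^\nu+\ell^\kappa/t),\qquad t\in\T\cap[\ell,\tau_*].
\]
Take $t$ of order $\ell^{\kappa/2}$. This proves convergence at a polynomial rate, with a limit common to all schemes.\qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

When $H_0=\frac12$, we have $a=H_1$, and the variance of the energy is the same for all paths. The ratio in the statement is therefore $E[e^\alpha]$, where, for two independent walks,
\[
 \alpha=\langle h,\widetilde h\rangle=\beta_N^2\sum_{n=1}^N\gamma_{H_1}(\mathsf S_n-\widetilde{\mathsf S}_n).
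\]
Since $E[\alpha^k]=\|E[h^{\otimes k}]\|^2\ge0$ for all $k$, it suffices to show that $E[\alpha]$ or $E[\alpha^2]$ diverges. Periodizing the spectral representation gives $\gamma_{H_1}(j)=\int_{-\pi}^\pi e^{ij\xi}v(\xi)\dd\xi$, with $v(\xi)\ge c|\xi|^{1-2H_1}$. Let $\varphi(\xi)=|E[e^{i\xi\mathsf S_1}]|^2$, so that $\varphi(\xi)\ge1-C\xi^2$.

If the walk has period two, then $\varphi(\pi-\xi)=\varphi(\xi)$. The range $\pi-N^{-1/2}\le\xi\le\pi$ gives
\[
 E[\alpha]=\beta_N^2\sum_{n=1}^N\int_{-\pi}^\pi\varphi^nv\dd\xi\ge cN^{\frac12-H_1},
\]
which diverges for $H_1<\frac12$. For any walk, all terms in the Fourier expansion of $E[\alpha^2]$ are nonnegative, and
\[
 E[\alpha^2]\ge\beta_N^4\sum_{1\le n,m\le N/2}\iint_{[-\pi,\pi]^2}\varphi(\xi+\zeta)^n\varphi(\xi)^mv(\xi)v(\zeta)\dd\xi\dd\zeta .
\]
Restrict to $|\xi+\zeta|\le N^{-1/2}$ and $2N^{-1/2}\le\xi\le c$. There the sum over $n$ is at least $cN$, and the sum over $m$ is at least $c\xi^{-2}$. Thus
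\[
 E[\alpha^2]\ge cN^{\frac12-2H_1}\int_{2N^{-1/2}}^c\xi^{-4H_1}\dd\xi,
\]
which diverges for $H_1\le\frac14$.\qed

\subsection{Proof of Proposition~\ref{prop:skorohod}}

In a scheme of type (M), define $Z_I^\diamond$ by \eqref{eq:Zpath} with $\mathsf w_I$ replaced by $1$. Since $\cE(f)\diamond\cE(g)=\cE(f+g)$, these kernels satisfy \eqref{eq:cocycle} when their entries are multiplied by the Wick product, and all mean masses equal one. The proof of Proposition~\ref{prop:step} uses only multilinearity, the Leibniz rule, Lemma~\ref{lem:product}, and the fact that a product of two kernels $X$ has no first chaos. All of these hold for Wick products. Lemma~\ref{lem:initial} holds with $\mathsf w=1$. So Step~2 of Proposition~\ref{prop:uniform} gives
\[
 \sum_n\frac{r^n}{n!}\bigl\|E[h_{(0,t],0}^{\otimes n}]\bigr\|^2=\|Z^\diamond_{(0,t]}\one(0)\|_{(r)}^2\le C_{r,t},
\]
uniformly in $\ell$. The Fourier transform of $E[h_{(0,t],0}^{\otimes n}]$ is $\widehat f_{n,t}\prod_j\widehat\rho(\ell\lambda_j,\sqrt\ell\xi_j)$. Fatou's lemma, as $\ell\downarrow0$, completes the proof.\qed

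\part{Appendices}
\appendix

\section{Gaussian estimates}\label{app:gauss}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
We use the following fact twice. Attach a tensor to each vertex of a finite multigraph without loops, with one index for each incident edge, and sum the product of the tensors over all indices. The result is bounded by the product of their $\ell^2$ norms. This follows from the Cauchy-Schwarz inequality, on merging two vertices at a time.

Assume first that the $F_i=\sum_nI_n(f_{i,n})$ are real and have finite chaos expansions, with symmetric $f_{i,n}$. Put $F=\prod_iF_i$. For $r\in[0,1]$,
\[
 \sum_nr^n\E|\pi_nF|^2=\E[F(W)F(W')],
\]
where $W'$ is a copy of $W$ with correlation $r$. Expand the right side by the diagram formula \cite{Janson}. The vertices $v$ are the $2m$ factors. A diagram has $k_{vw}$ edges between distinct vertices $v$ and $w$, and we put $n_v=\sum_wk_{vw}$. The array $k$ occurs with multiplicity $\prod_vn_v!/\prod_{\{v,w\}}k_{vw}!$. Its value is the contraction of the tensors $f_{v,n_v}$, with a factor $r$ for each edge joining the two copies. Both sides are polynomials in $r$, so the expansion also holds for $r\ge1$.

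An edge between copies of $F_i$ and $F_j$ can be given the operator $\Pi_i\Pi_j$ without changing the contraction. Put $c_{vw}=\alpha_{ij}$ within one copy, and $c_{vw}=r\alpha_{ij}$ between the copies. Then $\sum_wc_{vw}\le2qr$. The fact above, and $\E|\pi_nF_v|^2=n!\|f_{v,n}\|^2$, give
\[
 \|F\|_{(r)}^2\le\sum_k\prod_v\Bigl(\E|\pi_{n_v}F_v|^2\;n_v!\prod_{w\ne v}\frac{c_{vw}^{k_{vw}}}{k_{vw}!}\Bigr)^{1/2}.
\]
Each index $k_{vw}$ occurs in exactly two factors. Applying the same fact again, and then the multinomial theorem, we get
\[
 \|F\|_{(r)}^2\le\prod_v\Bigl(\sum_n\E|\pi_nF_v|^2\Bigl(\sum_{w\ne v}c_{vw}\Bigr)^n\Bigr)^{1/2}\le\prod_{i=1}^m\|F_i\|_{(2qr)}^2 .
\]
For a Wick product, only the diagrams with no edge inside a copy occur, and the bound is unchanged.

For general $F_i$, the products of the truncated expansions are Cauchy for $\|\cdot\|_{(r)}$ by multilinearity, and they converge in probability to $F$. For a Hilbert-valued factor, apply the result to each coordinate in an orthonormal basis and sum the squares.
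\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:angles}]
Take $\tau=1$ by scaling. The projections act only on the factor $\Hh_0$, and we may assume $|i-j|\ge20$. Let $f,g\in\Hh_0$ be supported within distance one of $I_i$ and $I_j$, respectively. Away from the diagonal, the inner product of $\Hh_0$ has the kernel $H_0(2H_0-1)|s-t|^{2H_0-2}$. Multiply this kernel by smooth cutoffs equal to one near the two supports, and call the result $k(s,t)$. It is supported in a square of bounded size, and its derivatives of any fixed order are $O(|i-j|^{2H_0-2})$. By Plancherel's identity and the Cauchy-Schwarz inequality,
\[
 |\langle f,g\rangle_{\Hh_0}|^2\le C\|f\|^2\|g\|^2\iint|\widehat k(\lambda,\lambda')|^2|\lambda\lambda'|^{2H_0-1}\dd\lambda\dd\lambda'
 \le C|i-j|^{4H_0-4}\|f\|^2\|g\|^2 .
\]
It remains to use $2H_0-2<b-1$. The sums \eqref{eq:angles} follow because $b>0$ and $b\ne\frac12$.
\end{proof}

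\section{Fourier estimates}\label{app:fourier}

Let $\phi_t(\xi)=E[e^{-i\xi S_t}]$. Put $\Lambda=\{0\}$ in case (M). In case (L), put $\Lambda=(2\pi/\delta)\Z$ for an aperiodic walk and $\Lambda=(\pi/\delta)\Z$ for a walk of period two. Write $[\xi]=\operatorname{dist}(\xi,\Lambda)$. For $\xi_0\in\Lambda$ we have $\phi_t(\xi_0)=\pm1$ and $\phi_t(\cdot+\xi_0)=\phi_t(\xi_0)\phi_t$. The basic bound is
\begin{equation}\label{eq:char}
 |\phi_t(\xi+i\theta)|\le e^{Ct\theta^2-ct[\xi]^2}.
\end{equation}
It is explicit in case (M), for all $\theta$. In case (L) it holds for $|\theta|\le6\ell^{-1/2}$. Indeed, for two independent steps $Y,Y'$ of $S$,
\begin{align*}
 |\phi_\ell(\xi+i\theta)|^2&=E[e^{\theta Y}]^2-E\bigl[e^{\theta(Y+Y')}\bigl(1-\cos\xi(Y-Y')\bigr)\bigr]\\
 &\le1+C\ell\theta^2-c\bigl(1-|\phi_\ell(\xi)|^2\bigr)\le1+C\ell\theta^2-c\ell[\xi]^2 .
\end{align*}
The dual group $\widehat\Gs$ is $\R$ or $\R/(2\pi/\delta)\Z$. It contains at most two points of $\Lambda$.

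\begin{proof}[Proof of Lemma~\ref{lem:free}]
Assertion (i) follows from Fourier inversion on $\widehat\Gs$ and \eqref{eq:char}, with $\theta=\pm6/\sqrt t$. For the other two, take $\tau=1$, so that $\ell\le1$.

\smallskip\noindent\textit{Step 1: proof of \textup{(ii)}.}
The function $K(0,\cdot)$ is even, has zero mass and satisfies the parity condition. So $\widehat K$ and its derivative vanish on $\Lambda$. Its second derivative is bounded by $C|K|_{r,1}$ on the strip $|\operatorname{Im}\xi|\le\frac12$. For $\theta=\pm2/\sqrt L$, this gives $|\widehat K(\xi+i\theta)|\le C([\xi]^2+L^{-1})|K|_{r,1}$. The Cauchy-Schwarz inequality, Plancherel's identity and \eqref{eq:char} yield
\[
 |P_tK|_{r,L}\le CL^{1/4}\sum_\pm\|e^{\pm2y/\sqrt L}P_tK(0,y)\|_{L^2(\mathrm dy)}\le CL^{1/4}L^{-5/4}|K|_{r,1}.
\]

\smallskip\noindent\textit{Step 2: the Fourier transform of $DX_I$.}
We may take $I=(-t,0]$, with $\frac12\le t\le2$. The Fourier transform of $DX_I(0,y)$ in time, in $z$ and in $y$ is
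\[
 \widehat\rho(\ell\lambda,\sqrt\ell\xi)\,\Phi(\lambda,\xi+\zeta,\zeta),\qquad
 \Phi(\lambda,u,v)=\int_0^te^{i\lambda s}\phi_s(u)\phi_{t-s}(v)\dd s .
\]
Let $\Lambda^*$ be the set of $(\lambda_0,\xi_0)\in\R^2$ such that $e^{i\lambda_0s}\phi_s(\xi_0)=1$ for all positive $s\in\T$. Put
\[
 \mathfrak d(\lambda,\xi)=1+\min_{\Lambda^*}\bigl(|\lambda-\lambda_0|+|\xi-\xi_0|^2\bigr).
\]
We claim that, for real $\lambda,u,v$ and $|\theta_1|,|\theta_2|\le3$,
\begin{equation}\label{eq:Phi}
 |\Phi(\lambda,u+i\theta_1,v+i\theta_2)|\le C\,\frac{e^{-c[u]^2}+e^{-c[v]^2}}{\mathfrak d(\lambda,u-v)} .
\end{equation}
Both sides are invariant under translation by $(\lambda_0,u_0,v_0)$, when $u_0,v_0\in\Lambda$ and $(\lambda_0,u_0-v_0)\in\Lambda^*$. So we may assume $|u|=[u]$ and $|v|=[v]$, and also $|\lambda|\le\pi/\ell$ in case (L).

Let $\psi(s)=\phi_s(u+i\theta_1)\phi_{t-s}(v+i\theta_2)$ and $\bar\psi(s)=e^{-c(su^2+(t-s)v^2)}$. By \eqref{eq:char},
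\[
 |\psi|\le C\bar\psi,\qquad|\psi'|\le C(1+u^2+v^2)\bar\psi,\qquad
 \int_0^t\bar\psi\dd s\le C\,\frac{e^{-cu^2}+e^{-cv^2}}{1+u^2+v^2},
\]
with a smaller $c$ in the last bound. In case (L), $\psi'$ is the difference quotient. There we use $|\phi_\ell(u+i\theta_1)-1|\le C\ell(1+u^2)$, the same bound for $v$, and $\ell(u^2+v^2)\le C$. Integration or summation by parts gives
\[
 |\lambda||\Phi|\le C\Bigl(\sup|\psi|+\int_0^t|\psi'|\dd s\Bigr)\le C(e^{-cu^2}+e^{-cv^2}).
\]
Combine this with $|\Phi|\le C\int_0^t\bar\psi\dd s$ and $\mathfrak d(\lambda,u-v)\le2(1+|\lambda|+u^2+v^2)$ to obtain \eqref{eq:Phi}.

\smallskip\noindent\textit{Step 3: proof of \textup{(iii)}.}
Let $|\theta|\le1$. The Cauchy-Schwarz inequality in $y$, Plancherel's identity and \eqref{eq:Phi}, integrated over $\zeta\in\widehat\Gs$, give
\[
 \Bigl(\int e^{|y|}\|e^{\theta z}DX_I(0,y)\|_\Hh\dd y\Bigr)^2
 \le C\sum_\pm\int\|e^{\pm2y+\theta z}DX_I(0,y)\|^2_\Hh\dd y\le C\mathcal J,
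\]
where
\[
 \mathcal J=\int_{\R^2}\bigl|\widehat\rho(\ell\lambda,\sqrt\ell(\xi+i\theta))\bigr|^2\,\mathfrak d(\lambda,\xi)^{-2}\,\mathfrak m(\dd\lambda,\dd\xi).
\]
It remains to show that $\mathcal J\le C$. The set $\{|\lambda|+\xi^2\le M\}$ has $\mathfrak m$-measure $CM^{2-a}$. Since $a>0$, the function $(1+|\lambda|+\xi^2)^{-2}$ is $\mathfrak m$-integrable. This settles case (M).

In case (L), $\mathfrak d$ is periodic, and we fold the integral onto $|\lambda|\le\pi/\ell$, $|\xi|\le\pi/\delta$. With $\operatorname{sinc}x=\sin x/x$, the first factor in $\mathcal J$ is $|\operatorname{sinc}(\ell\lambda/2)\operatorname{sinc}(\delta(\xi+i\theta)/2)|^2$. The translate of $\xi$ by $2\pi k/\delta$, with $k\ne0$, contributes to the spatial weight at most
\[
 C\,\frac{\delta^2(1+|\xi|)^2}{k^2}\Bigl(\frac{|k|}\delta\Bigr)^{1-2H_1}\le C|k|^{-1-2H_1}(1+|\xi|)^{1-2H_1}.
\]
In the same way, the $k$th translate of $\lambda$ contributes at most $C|k|^{-1-2H_0}|\lambda|^{1-2H_0}$. The folded weight is therefore at most
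\[
 C|\lambda|^{1-2H_0}\bigl(|\xi|^{1-2H_1}+(1+|\xi|)^{1-2H_1}\bigr).
\]
It again gives mass at most $CM^{2-a}$ to $\{|\lambda|+\xi^2\le M\}$, for $M\ge1$. For an aperiodic walk, $\mathfrak d=1+|\lambda|+\xi^2$ on the folded domain, and the proof is complete.

For a walk of period two, $\Lambda^*$ also contains the corners $(\pm\pi/\ell,\pm\pi/\delta)$. Outside the region $\{|\lambda|\ge\pi/(2\ell),\ |\xi|\ge\pi/(2\delta)\}$ we still have $\mathfrak d\ge c(1+|\lambda|+\xi^2)$. Inside it, the weight is at most $C\ell^{a-1/2}$, and $\mathfrak d^{-2}$ has bounded Lebesgue integral. This contribution is bounded because $a>\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
Scaling replaces $\ell,\ell',\eta$ by their quotients by $\tau\le1$. We may thus assume $\tau=1$ and $\ell'\le\ell\le\eta^9\le1$, and we must bound each term by $C\eta^c$.

\smallskip\noindent\textit{Step 1: the first term of $\Delta_1$.}
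By symmetry of the steps, $|\phi_\ell(\zeta)-e^{-\ell\zeta^2/2}|\le C\ell^2\zeta^4$ on $\R$. Telescoping gives
\begin{equation}\label{eq:clt}
 |\phi_s(\zeta)-e^{-s\zeta^2/2}|\le C\ell\zeta^4,\qquad s\in\T\cap[0,2].
\end{equation}
Hence the squared $L^2(\mathrm dy)$ norm of $(P_I-P_I')\heat_\eta(0,y)$ is at most $C\ell^2\eta^{-9/2}$.

For $X$, put $f(y)=\|(X_I-X'_I)\heat_\eta(0,y)\|_{L^2(\Omega)}$. By Plancherel's identity, $\int f^2$ is a constant times the integral of $|\widehat\rho\,\Phi-\widehat\rho{\,}'\Phi'|^2$ against $e^{-\eta\zeta^2}\dd\zeta\dd\mathfrak m$, with the arguments of Step~2 above. Let $M=\eta^{-1/4}$.

Suppose first that $|\lambda|,|\xi|\le M$. Then $|\widehat\rho(\ell\lambda,\sqrt\ell\xi)-1|\le C\sqrt\ell M$, and likewise for the second scheme. Use \eqref{eq:clt}, and compare the Riemann sum in case (L) with its integral. This gives $|\widehat\rho\,\Phi-\widehat\rho{\,}'\Phi'|\le C\sqrt\ell(M+|\zeta|)^4$. Since $\mathfrak m([-M,M]^2)\le CM^4$, this region contributes at most $C\ell M^{12}\eta^{-9/2}\le C\eta^{3/2}$.

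On the complementary region we bound the two schemes separately. Since $\eta\ge\ell$, \eqref{eq:Phi} gives $\int_\R e^{-\eta\zeta^2}|\Phi|^2\dd\zeta\le C\mathfrak d^{-2}$. The conditions under which $\mathcal J\le C$ was proved are strict inequalities. So this bound persists when either Hurst index is decreased by a small $c>0$, that is, when $\mathfrak m$ is multiplied by $|\lambda|^{2c}+|\xi|^{2c}$. The complementary region therefore contributes at most $CM^{-2c}$.

We have shown $\|f\|_{L^2}\le C\eta^c$. Lemma~\ref{lem:free} gives $\int|y|f(y)\dd y\le C$. Thus
\[
 \int f\le\sqrt{2y_0}\,\|f\|_{L^2}+C/y_0\qquad(y_0>0).
\]
Taking $y_0=\eta^{-c}$ gives a positive power of $\eta$. The same passage from $L^2$ to $L^1$ applies to $P$.

\smallskip\noindent\textit{Step 2: the second term of $\Delta_1$.}
For the Gaussian kernel $P'_I$, it is at most $C\sqrt\eta$. For $X'_I$, split $I$ into consecutive intervals $I_1,I_2$ with $|I_1|=s=\sqrt\eta/4$. This is allowed since the second scheme is of type (M). Then $X'_I=X'_{I_1}P'_{I_2}+P'_{I_1}X'_{I_2}$. By Lemma~\ref{lem:free}(iii) and \eqref{eq:micro}, $|X'_J|_1\le C|J|^{a/2}$ for every interval $J$. Therefore
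\[
 \int\|X'_I(x,y)-X'_I(0,y)\|_{L^2(\Omega)}\dd y\le C\bigl(s^{a/2}+|x|/\sqrt s\bigr).
\]
Integration against $\heat_\eta(x)$ gives $C(\eta^{a/4}+\eta^{1/4})$.
\end{proof}

\end{document}
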